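\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal{M}}
\newcommand{\QM}{\mathcal{QM}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BigOh}{\mathcal{O}}
\newcommand{\Gh}{\widehat{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}
\title[Extremal quasimodular forms of depth five]%
{Asymptotics and signs of the coefficients of extremal quasimodular forms of
  depth five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  P.~J.~Grabner proved that a normalised extremal quasimodular form of weight
  $w>2$ and depth between $1$ and $4$ has only finitely many non-positive
  Fourier coefficients. We extend this to depth $5$ for every weight
  $w\equiv2\pmod4$, and show that for large such weights all coefficients are
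  positive. For $w\equiv0\pmod4$ the signs are governed by an explicit
  equidistributed phase. As a consequence, in depth $5$ all coefficients are
  positive for a proportion $1-\frac1{2\pi}\arctan\frac2{11}=0.9713\ldots$ of
  the even weights, and all but finitely many are negative for the
  complementary proportion.
\end{abstract}
\maketitle

\section{Introduction}
M.~Kaneko and M.~Koike \cite{KK} called a quasimodular form \emph{extremal} if
it vanishes at $i\infty$ to the highest order that its weight $w$ and depth $r$
allow. They conjectured that for $1\leq r\leq4$ and $w>2$ the Fourier
coefficients of the normalised forms are positive. P.~J.~Grabner
\cite[Theorem~1]{Grabner} proved this up to finitely many coefficients of each
form, and verified it for $w\leq200$. S.~Lee \cite[Corollary~4.4]{Lee} proved
it for $r=1$. These results rest on explicit recursions, which are known for
$r\leq4$ from \cite{GrabnerMDE}. For $r\geq5$ even the exact order of vanishing
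is recorded as an open problem in \cite{Pellarin,Nakaya}.

In this paper we treat depth $5$. A count of real zeros, which needs no
recursions, extends the theorem of \cite{Grabner} to $r=5$ and all
$w\equiv2\pmod4$. We then find the asymptotic behaviour of the forms of depth
$5$ as $w\to\infty$. It shows that all coefficients are positive for all large
$w\equiv2\pmod4$ and for about $94\%$ of the weights $w\equiv0\pmod4$. For the
remaining weights, apart from a set of density zero, almost all coefficients
are negative. Thus the congruence condition in the first result cannot be
dropped.

\section{Notation and preliminary results}

\subsection{Quasimodular forms}
We write $q=e^{2\pi iz}$, $y=\Im z$ and $D=q\frac d{dq}$. The symbols $E_{2k}$,
$\Delta$, $\eta$, $j$, $\sigma_k(n)$ and $B_{2k}$ have their usual meaning, and
$\M_w$ is the space of modular forms of weight $w$ for $\mathrm{SL}_2(\Z)$. An
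element of $\QM_w^r=\bigoplus_{\ell=0}^rE_2^\ell\M_{w-2\ell}$ is written as
\begin{equation*}
  f(z)=p(z,E_2(z)),\qquad p(z,Y)=\sum_{\ell=0}^rf_\ell(z)Y^\ell,\qquad
  f_\ell\in\M_{w-2\ell}.
\end{equation*}
A cusp $X\in\mathbb{Q}\cup\{\infty\}$ is always written as $X=-d/c$ with $c,d$
coprime and $c>0$, or $(c,d)=(0,1)$. We choose $\gamma_X\in\mathrm{SL}_2(\Z)$
with bottom row $(c,d)$. The transformation law of $E_2$ gives
\begin{equation}\label{eq:transf}
  f(\gamma_Xz)=(cz+d)^wp(z,Y_X(z)),\qquad
  Y_X(z)=E_2(z)+\frac{6c}{\pi i(cz+d)}.
\end{equation}

\begin{lemma}\label{lem:e}
  Let $w\geq4$ and $f=\sum_{n\geq1}a(n)q^n\in\QM_w^r$, and put
  $e(f)=\sum_\ell\ell f_\ell(i\infty)$. Then
  \begin{equation*}
    a(n)=-\frac{24e(f)}{B_{w-2}}n\sigma_{w-3}(n)+o(n^{w-2}).
  \end{equation*}
\end{lemma}
\begin{proof}
  The form $f$ is a sum of iterated derivatives of cusp forms and of Eisenstein
  series, including $E_2$ (see \cite[Section~5.3]{Zagier}). The series $E_w$
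  does not occur, since $f(i\infty)=0$. Every term except the multiple of
  $DE_{w-2}$ has coefficients $o(n^{w-2})$. Ramanujan's identities give
  $e(Dg)=\frac v{12}g(i\infty)$ for quasimodular $g$ of weight $v$. Hence the
  coefficient of $DE_{w-2}$ is $12e(f)/(w-2)$.
\end{proof}

\subsection{Modular forms of level five}
Put
\begin{equation*}
  G(z)=\frac{\eta(5z)^5}{\eta(z)},\qquad H(z)=\frac{\eta(z)^5}{\eta(5z)},\qquad
  s=125\frac GH,
\end{equation*}
so that $\Delta=GH^5$. We use the following classical facts (see
\cite[Chapter~5]{Cooper}). The forms $G$ and $H$ have weight $2$ on
$\Gamma_0(5)$ with the quadratic character. The $n$-th coefficient of $G$ is
$\sum_{d\mid n}(\frac d5)\frac nd$, which is positive. The function $s$ is a
Hauptmodul for $\Gamma_0(5)$ with values $0$ and $\infty$ at the cusps
$i\infty$ and $0$, and
\begin{equation}\label{eq:j}
  j=\frac{(s^2+10s+5)^3}s=1728+\frac{(s^2+22s+125)(s^2+4s-1)^2}s.
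\end{equation}
The two elliptic points are $s_*=-11+2i$ and $\overline{s_*}$.

Let $G_X(z)=(cz+d)^{-2}G(\gamma_Xz)$ and $s_X(z)=s(\gamma_Xz)$. Up to the sign
of $G_X$, these functions depend only on the image of $X$ in
$\mathbb{P}^1(\mathbb{F}_5)$. The six values $s_X(z)$ are the roots of
\eqref{eq:j}, and
\begin{equation}\label{eq:G6}
  G_X^6=\Delta\,(s_X/125)^5.
\end{equation}
With $x=e^{2\pi iz/5}$ we have for $X\in\Z$
\begin{equation}\label{eq:GX}
  \begin{split}
    G_X(z)&=-5^{-5/2}H\left(\tfrac{z-X}5\right),\qquad
    H\left(\tfrac z5\right)=1-5x+\BigOh(x^2),\\
    s_X(z)&=S(z-X),\qquad
    S(z)=\frac{\eta(z/5)^6}{\eta(z)^6}=\frac1x-6+\BigOh(x).
  \end{split}
\end{equation}
We put $\Gh=\max_X|G_X|$. The function $y\Gh(z)$ is invariant under
$\mathrm{SL}_2(\Z)$.

We use the triangle and the open fundamental domain
\begin{align*}
  \T&=\{z: 0\leq\Re z\leq\tfrac12,\ |z|\geq1\},\\
  L&=\{z: 0<\Re z<1,\ |z|>1,\ |z-1|>1\}.
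\end{align*}
The cusps $\infty,0,1,-1,2$ will be called \emph{inner}. The cusps
$-2,3,\frac12$, which are congruent modulo $5$, will be called \emph{outer}.
The symmetry $z\mapsto1-\bar z$ of $L$ acts on cusps by $X\mapsto1-X$ and
preserves both sets.

\begin{lemma}\label{lem:order}
  In the interior of $\T$ we have
  \begin{equation*}
    |G_\infty|<|G_0|<|G_1|<|G_{-1}|<|G_2|<|G_{-2}|.
  \end{equation*}
  On $L$ we have $|G_X|<|G_{-2}|=\Gh$ for all inner $X$. At $z=i$ the first
  four moduli are smaller than $|G_2|=|G_{-2}|$. Finally, $\Im s_2(iy)>0$ for
  $y\geq1$, and $s_2(i)=s_*$.
\end{lemma}
\begin{proof}
  Both zeros of $s^2+10s+5$ are negative. On a circle about $0$ the modulus of
  this polynomial is therefore strictly increasing in $\Re s$. Hence two roots
  of \eqref{eq:j} of equal modulus are equal or conjugate. The roots are simple
  for $j\neq0,1728$.

  In the interior of $\T$ the value of $j$ is not real, so the six moduli are
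  distinct. Their order is read off from \eqref{eq:G6} and \eqref{eq:GX} as
  $y\to\infty$. For $\Re z=\frac12$ the root $s_{-2}$ is real, which together
  with the symmetry of $L$ gives the second claim. For $y>1$ the roots
  $s_{\pm2}(iy)$ are conjugate and distinct, so $\Im s_2(iy)$ keeps its sign.
  At $z=i$ the roots are $s_*$, $\overline{s_*}$ and the double roots
  $-2\pm\sqrt5$.
\end{proof}

The tiles $\gamma_X\overline L$ cover $\mathbb{H}/\Z$. The tile with index $X$
shares its edges with the tiles $X\pm1$, $1-1/X$ and $1/(1-X)$. So the outer
tiles are exactly the further neighbours of the inner tiles, and no two outer
tiles share an edge. Let $\Omega$ be the interior of the union of these eight
tiles, together with the point $i\infty$. It is connected and has the following
properties.
\begin{itemize}
\item[($\Omega$1)] If $z\in\overline L\setminus\{i,1+i\}$, then
  $\gamma_Xz\in\Omega$ for all inner $X$ and for at least one outer $X$. (Take
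  $X=-2$ on the left side, $X=3$ on the right side, and $X=\frac12$ on the
  arcs.)
\item[($\Omega$2)] The function $s$ maps $\Omega$ locally biholomorphically
  onto $\C\setminus\{s_*,\overline{s_*}\}$. It is injective, except that it
  identifies the three open outer tiles. (The inner tiles and one outer tile
  form a fundamental domain of $\Gamma_0(5)$.)
\end{itemize}

\begin{lemma}\label{lem:minor}
  If $\tau\notin\Omega$ and $t=\Im\tau$, then $\Gh(\tau)<G(it)$.
\end{lemma}
\begin{proof}
  Write $\tau=\gamma_Xz$ with $z\in\overline L$ and $X$ neither inner nor
  outer. Then $|cz+d|\geq\min(|z+2|,|z-3|,|2z-1|)$. So there is an outer $X'$
  such that $\tau'=\gamma_{X'}z$ has imaginary part $t'\geq t$. The outer tiles
  do not meet the imaginary axis, and $G$ has positive coefficients. Thus
  \begin{equation*}
    t\Gh(\tau)=t'|G(\tau')|<t'G(it').
  \end{equation*}
  Finally, $tG(it)=5^{-5/2}t^{-1}H(\frac i{5t})$ is decreasing in $t$, by the
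  product formula for $H$.
\end{proof}

\subsection{Two special functions}
Throughout the paper
\begin{equation*}
  \alpha=\arctan2,\qquad\delta=\arctan\tfrac2{11}=3\alpha-\pi,\qquad
  \lambda=\tfrac1\pi\log\tfrac43,\qquad\nu=-\tfrac12-i\lambda.
\end{equation*}
The parabolic cylinder function $D_\beta$ is entire and satisfies (see
\cite[9.246, 9.248]{GR})
\begin{align*}
  D_\beta(v)&\sim v^\beta e^{-v^2/4}\qquad
  (v\to\infty,\ |\arg v|<\tfrac{3\pi}4),\\
  D_\beta(v)&=\frac{\Gamma(\beta+1)}{\sqrt{2\pi}}
  \left(e^{\pi i\beta/2}D_{-\beta-1}(iv)
    +e^{-\pi i\beta/2}D_{-\beta-1}(-iv)\right).
\end{align*}
With $\mu=-3i\sqrt{2\pi}/(5\Gamma(\nu+1))$ we define four solutions of Weber's
equation,
\begin{align*}
  W_0&=\mu D_\nu(v),& W_1&=e^{-\pi i(\nu+1)/2}D_{-\nu-1}(-iv),\\
  W_2&=\tfrac34\mu e^{\pi i\nu}D_\nu(-v),&
  W_{-1}&=\tfrac34e^{\pi i(\nu+1)/2}D_{-\nu-1}(iv).
\end{align*}
The connection formula for $\beta=\nu$ and $\beta=-\nu-1$, together with
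$e^{2\pi i\nu}=-\frac{16}9$, gives
\begin{equation}\label{eq:Wrel}
  4W_{-1}=3W_1-5W_0,\qquad 4W_2=3W_0-5W_1.
\end{equation}
The Wronskian of $W_0$ and $W_1$ is a non-zero constant. We have
\begin{equation}\label{eq:Wbound}
  W_m(v)\ll(1+|v|)^{-1/2}e^{\pm|\Re v^2|/4},
\end{equation}
with the upper sign for all $v$, and with the lower sign in the sector
$\Sigma_m=\{|\arg v-\frac{m\pi}2|\leq\frac\pi4\}$. The same bounds hold for
$W_m'/(1+|v|)$. For $-\frac\pi4<\arg v<\frac{3\pi}4$ we have
\begin{equation}\label{eq:Wasy}
  W_0\sim\mu v^\nu e^{-v^2/4},\qquad W_1\sim v^{-\nu-1}e^{v^2/4},
\end{equation}
and these relations may be differentiated.

Let $K(\xi)$ be a positive multiple of the Meijer function
$\frac1{2\pi i}\int_{(1)}\Gamma(\zeta)^5\xi^{-5\zeta}\,d\zeta$, and let
$K_m=(\xi\frac d{d\xi})^mK$. By \cite[Section~5.7]{Luke} the multiple can be
chosen so that
\begin{equation}\label{eq:Kasy}
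  K_m(\xi)=(-5\xi)^m\xi^{-2}e^{-5\xi}\left(1+\BigOh(1/\xi)\right)\qquad
  (\xi\to\infty,\ |\arg\xi|\leq\pi).
\end{equation}
The integral shows that $K_5=(-5\xi)^5K$. As a Mellin convolution of five
exponentials, $K$ is positive for $\xi>0$. By the residue theorem, $K$ is a
polynomial of degree $4$ in $\log\xi$. Its coefficients are entire functions of
$\xi^5$, and the leading one does not vanish at $0$.

\section{Extremal quasimodular forms}
Let $g_w^{(r)}$ be the element of $\QM_w^r$ with maximal order of vanishing at
$i\infty$ and leading coefficient $1$. It is unique, its coefficients are real,
and its order is at least $\dim\QM_w^r-1$. Equality was proved for $r\leq4$ in
\cite{Pellarin,GrabnerMDE}. For $r=5$ the dimension is $w/2$, and the estimate
of \cite{Pellarin} leaves the two possible orders $\frac w2-1$ and $\frac w2$.
When we say that all coefficients are positive, we mean those from the leading
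one onwards.

\begin{theorem}\label{thm1}
  Let $w\geq4$ and $\M_{w-2r}\neq0$. Assume that $1\leq r\leq4$, or that $r=5$
  and $w\equiv2\pmod4$. Then $g_w^{(r)}$ has depth exactly $r$ and order
  exactly $\dim\QM_w^r-1$. Its $n$-th coefficient is asymptotic to a positive
  multiple of $n\sigma_{w-3}(n)$. In particular, all but finitely many
  coefficients are positive.
\end{theorem}

The case $r\leq4$ is the known one. It is included because our proof treats all
these depths at once. For the second theorem we put
\begin{equation*}
  \vartheta_w=\frac{5w}4\alpha-\frac\lambda2\log\frac{4w}{5^{3/2}}
  +\frac12\arg\Gamma\left(\tfrac12+i\lambda\right).
\end{equation*}

\begin{theorem}\label{thm2}
  For every $\varepsilon>0$ there is a constant $C$ such that the following
  holds for $w\geq C$.
  \begin{itemize}
  \item[(a)] If $w\equiv2\pmod4$, then all coefficients of $g_w^{(5)}$ are
    positive.
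  \item[(b)] If $w\equiv0\pmod4$ and
    $\sin\vartheta_w\sin(\vartheta_w-\delta)\geq\varepsilon$, then all
    coefficients of $g_w^{(5)}$ are positive.
  \item[(c)] If $w\equiv0\pmod4$ and
    $\sin\vartheta_w\sin(\vartheta_w-\delta)\leq-\varepsilon$, then the $n$-th
    coefficient of $g_w^{(5)}$ is negative for all $n\geq Cw$.
  \end{itemize}
  In all three cases $g_w^{(5)}$ has order exactly $\frac w2-1$.
\end{theorem}

\begin{corollary}
  Among the even weights, those for which all coefficients of $g_w^{(5)}$ are
  positive have natural density $1-\frac\delta{2\pi}$. Those for which all but
  finitely many coefficients are negative have density
  $\frac\delta{2\pi}=0.0286\ldots$.
\end{corollary}
\begin{proof}
  Since $e^{2i\alpha}=(-3+4i)/5$ is not an algebraic integer, $\alpha/\pi$ is
  irrational. As $\vartheta_{w+4}-\vartheta_w\to5\alpha$, the sequence
  $(\vartheta_{4m})_m$ is uniformly distributed modulo $\pi$
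  \cite[Chapter~1, Theorem~3.3]{KN}. The product of sines is negative exactly
  on $(0,\delta)$ modulo $\pi$. Now let $\varepsilon\to0$ in
  Theorem~\ref{thm2}.
\end{proof}

Our proof gives no numerical value for $C$. We do not know whether (a) holds
for every $w\geq10$, and we make no claim for $r\geq6$.

\section{Proof of Theorem~\ref{thm1}}
We count sign changes in the way that is standard for Nikishin systems in
Hermite--Pad\'e approximation \cite{Nikishin}. S.~P.~Suetin \cite{Suetin}
observed that the first powers of a single function can form such a system. In
depth $1$ the underlying orthogonality is that of the Atkin polynomials, see
\cite{NakayaAtkin}.

Let $r$ and $w$ be as in the theorem. Let $f=q^{n_0}+\cdots\in\QM_w^r$ have
real coefficients and depth exactly $r$, and put $d_m=\dim\M_{w-2m}$.

\subsection{Divided differences}
Let $(X_0,\ldots,X_5)=(\infty,0,1,-1,2,-2)$. For $0\leq m\leq r$ let $A_m(z)$
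be the divided difference of $p(z,\cdot)$ at the nodes
$Y_{X_0}(z),\ldots,Y_{X_m}(z)$. These functions are holomorphic, they are
bounded on $\T$, and
\begin{equation*}
  A_0=f,\qquad A_1(i\infty)=e(f),\qquad A_r=f_r.
\end{equation*}
Let $\omega_m=\Delta^{d_m-1}E_4^{a_m}E_6^{b_m}$ have weight $w-2m$, where
$a_m\in\{0,1,2\}$ and $b_m\in\{0,1\}$. The function $j$ maps $\T$ onto the
closed lower half plane, and we regard $R_m=A_m/\omega_m$ as a function of $j$.
It is $\BigOh(|j|^{d_m-1})$ at infinity, $\BigOh(|j|^{-2/3})$ at $0$, and
$\BigOh(|j-1728|^{-1/2})$ at $1728$. The function $R_r$ is a non-zero
polynomial of degree at most $d_r-1$.

The reflections in the left side, the arc and the right side of $\T$ map a cusp
$X$ to $X^*=-X$, $1/X$ and $1-X$, respectively. Put $\epsilon=z$ on the arc and
$\epsilon=1$ on the vertical sides. On each side
$\overline{\epsilon Y_X}=\epsilon Y_{X^*}$, and $\epsilon^{v/2}g$ is real for
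every modular form $g$ of weight $v$ with real coefficients. Therefore
$\overline{R_m}$ is obtained from $R_m$ by reflecting the cusps
$X_0,\ldots,X_m$. This set of cusps is preserved except on the following sides,
whose $j$-images form the intervals $I_m$.
\begin{center}\small
  \begin{tabular}{c|ccccc}
    $m$&0&1&2&3&4\\\hline
    sides&arc&right&left&right&left and arc\\
    $I_m$&$(0,1728)$&$(-\infty,0)$&$(1728,\infty)$&$(-\infty,0)$&$(0,\infty)$
  \end{tabular}
\end{center}
By the reflection principle, $R_m$ is holomorphic on
$\C\setminus\overline{I_m}$ for $m<r$. The singularities at $0$ and $1728$ are
removable if they do not lie on $\overline{I_m}$.

On the sides listed for $m$ the set $\{X_0,\ldots,X_{m-1}\}$ is preserved. For
$m\leq3$ we have $X_m^*=X_{m+1}$, while $A_5=f_5$ does not depend on the nodes.
The recursion for divided differences thus gives, for $m<r$,
\begin{equation}\label{eq:jump}
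  \Im R_m=\psi_mR_{m+1}\quad\text{on }I_m,\qquad
  \psi_m=\Im(\epsilon Y_{X_m})\frac{\omega_{m+1}}{\epsilon\,\omega_m}.
\end{equation}
Since $X_m^*\neq X_m$, the real function $\psi_m$ has no zero on the open
sides. In particular no $R_m$ vanishes identically.

We need the signs of $\psi_0$ and $\psi_4$. For some $a\in\{0,1\}$ we have
\begin{equation*}
  \frac{\omega_{m+1}}{\epsilon\,\omega_m}
  =\frac{j^a(j-1728)^{b_{m+1}}}{-\epsilon Dj},
\end{equation*}
and $-\epsilon Dj>0$ on the left side and on the arc. On the arc
$\Im(\epsilon Y_\infty)=3/\pi$, so $\psi_0$ has the sign
$(-1)^{b_1}=(-1)^{w/2-1}$. Furthermore, $\Im(\epsilon Y_2)$ equals
\begin{equation*}
  \frac{12}{\pi|z-2|^2}\ \text{ on the left side},\qquad
  \frac9{\pi(5-4\Re z)}\ \text{ on the arc}.
\end{equation*}
If $r=5$, then $w\equiv2\pmod4$ gives $b_5=0$. Hence $\psi_4>0$ on both sides
of $1728$. This is the only place where the congruence is used.

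\subsection{Counting zeros}
\begin{lemma}\label{lem:count}
  Let $m<r$ and $d\in\Z$. If $R_m=o(|j|^d)$ at infinity and $R_m$ has at least
  $n$ zeros in $\R\setminus\overline{I_m}$, counted with multiplicity, then
  $R_{m+1}$ changes sign at least $n-d$ times in $I_m$.
\end{lemma}
\begin{proof}
  Suppose not. Let $P$ be the monic polynomial whose zeros are the sign
  changes, and let $Q$ be the monic polynomial with the $n$ given zeros. Then
  $R_mP/Q=o(1/|j|)$. Integrate this function over the boundary of a large lower
  half disc and take imaginary parts. By \eqref{eq:jump} we get
  $\int_{I_m}\psi_mR_{m+1}P/Q\,dj=0$. This is impossible, since the integrand
  has constant sign.
\end{proof}

Let $N$ be the number of sign changes of $R_1$ in $I_0$, and let $Z$ be the
number of its zeros in $(0,\infty)$, with multiplicity. Since
$R_0\sim j^{d_0-1-n_0}$, Lemma~\ref{lem:count} with $m=n=0$ gives
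$N\geq n_0-d_0$. Applying the lemma for $m=1,\ldots,r-1$ with $d=d_m$, we find
at least $Z-d_1-\cdots-d_{r-1}$ zeros of the polynomial $R_r$. Hence
\begin{equation}\label{eq:chain}
  n_0-d_0\leq N\leq Z\leq d_1+\cdots+d_r-1.
\end{equation}
If $e(f)=0$, then $R_1=o(|j|^{d_1-1})$, and the last inequality is strict.

By \eqref{eq:chain} we have $n_0\leq\dim\QM_w^r-1$. The corresponding bound
holds in every smaller depth (in depth $0$ by the valence formula), and it is
smaller there because $d_r\geq1$. So $g_w^{(r)}$ has depth exactly $r$, and for
$f=g_w^{(r)}$ equality holds throughout \eqref{eq:chain}. In particular
$e(f)\neq0$.

Let $P$ be the monic polynomial whose zeros are the $N$ sign changes of $R_1$.
Then $PR_0\sim1/j$, and the same contour integration gives
\begin{equation*}
  \int_{I_0}\psi_0PR_1\,dj=\pi.
\end{equation*}
Since $Z=N$, the function $R_1/P$ has no zero in $(0,\infty)$. Its sign there
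is that of $e(f)$, because $R_1\sim e(f)j^{d_1-1}$. Thus $e(f)$ has the sign
$(-1)^{w/2-1}$ of $\psi_0$, which is also the sign of $-B_{w-2}$.
Lemma~\ref{lem:e} completes the proof.\qed

\section{Proof of Theorem~\ref{thm2}}
We put $k=\frac w2-1$ and compare $g_w^{(5)}$ with $G^k$. The steps are as
follows.
\begin{itemize}
\item Local estimates at the elliptic points and at the cusp $0$ show that the
  quotients form a normal family on $\Omega$.
\item Every limit is an explicit function times a polynomial in $s$ of degree
  at most $1$.
\item The saddle point method transfers this to all coefficients.
\end{itemize}
The ordering of sheets in Lemma~\ref{lem:order} is in the spirit of J.~Nuttall
\cite{Nuttall}. Parabolic cylinder functions and Meijer functions are familiar
local models in Riemann--Hilbert analysis, see \cite{DZ} and \cite{BB}. No
results of these papers are needed. All limits are taken as $k\to\infty$, and
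implied constants do not depend on $k$.

\subsection{Normalisation}
Let $f=\sum_{n\geq k}a(n)q^n$ be a positive multiple of $g_w^{(5)}$. Then
$\varphi=f/G^k$ is holomorphic for $|q|<1$. By \eqref{eq:transf},
\begin{equation}\label{eq:quintic}
  F_X(z):=(cz+d)^{5-w}f(\gamma_Xz)=\sum_{m=0}^5c^{5-m}(cz+d)^m\Phi_m(z).
\end{equation}
Here the $\Phi_m$ are holomorphic functions of $q$ which do not depend on $X$,
and $\Phi_5=f$. So $F_X(z)$ is a binary quintic form in $(c,d)$. We put
\begin{equation*}
  \varphi_X=F_X/G_X^k=(cz+d)^3\varphi(\gamma_Xz),\qquad\chi=\varphi_0.
\end{equation*}
Then $\varphi_X(z)=\chi(z-X)$ for $X\in\Z$, and
$\chi(-\bar z)=-\overline{\chi(z)}$. By Lagrange interpolation, any two outer
cusps $X,X'$ satisfy a relation
\begin{equation}\label{eq:interp}
  F_{X'}=\beta F_X+\sum_{X''\text{ inner}}\beta_{X''}F_{X''},\qquad\beta\neq0,
\end{equation}
whose coefficients depend only on $X$ and $X'$.

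We record some arguments along the ray $z=-2+iy$, $y>1$, continued from the
imaginary axis at large height. By Lemma~\ref{lem:order}, $S=S(z)$ stays in the
upper half plane. On the ray $\Delta$ and $j-1728$ are positive. So
\eqref{eq:j}, \eqref{eq:G6} and the limit $y\to\infty$ give
\begin{gather*}
  6\arg H(z/5)=5\arg S-4\pi,\\
  \arg(S-s_*)+\arg(S-\overline{s_*})+2\arg(S^2+4S-1)-\arg S=4\pi.
\end{gather*}
Here $\arg(S^2+4S-1)\in(0,2\pi)$, and $s_*^2+4s_*-1=36(2-i)$ has argument
$\frac{3\pi}2+\alpha$. As $y\to1$ we therefore obtain
\begin{equation}\label{eq:args}
  \begin{aligned}
    \arg S&\to2\pi-3\alpha,&\arg H(z/5)&\to\pi-\tfrac52\alpha,\\
    \arg(S-\overline{s_*})&\to\tfrac\pi2,&
    \arg(S-s_*)&\to\tfrac{5\pi}2-5\alpha.
  \end{aligned}
\end{equation}
In particular $G_{-2}(i)/G_2(i)=e^{5i\alpha}$.

By Lemma~\ref{lem:order} and reflection, $\log|G_{-2}/G_2|$ has alternating
signs in the four copies of $\T$ around $i$. Hence there are a local coordinate
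$u$ at $i$ and a holomorphic function $\Lambda$ without zeros such that
\begin{equation}\label{eq:u}
  G_2=\Lambda e^{-5i\alpha/2-u^2/4},\qquad
  G_{-2}=\Lambda e^{5i\alpha/2+u^2/4},
\end{equation}
and $\T$ corresponds to the sector $\Sigma_0$. The left side of $\T$ is the ray
$\arg u=\frac\pi4$. We have $G_{\pm2}(-1/z)=-z^2G_{\pm2}(z)$, where the sign is
found by putting $z=i$. Thus $z\mapsto-1/z$ acts as $u\mapsto-u$.

Fix $\rho>0$ so small that $|G_X|\leq e^{-\rho^2}|\Lambda|$ for $|u|\leq\rho$
and $X\in\{\infty,0,\pm1\}$. Fix a large constant $y_0$. We choose the multiple
$f$ so that
\begin{equation}\label{eq:norm}
  \max|\varphi_X(z)|=1,
\end{equation}
where $X$ runs over the inner and outer cusps, and $z$ runs over the points of
$\T$ with $y\leq y_0+1$ outside the disc $|u|<\rho$. Bounds on $\T$ extend to
$\overline L$ by symmetry. The maximum principle gives $|\varphi|\leq1$ for
$y\geq y_0$.

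\subsection{The elliptic points}
\begin{lemma}\label{lem:node}
  For $|u|\leq\rho$ we have $\varphi_X\ll1$ if $X\in\{\infty,0,\pm1\}$. If
  moreover $z\in\T$, then $\varphi_X\ll\min(k^{1/4},|u|^{-1/2})$ for all inner
  and outer $X$. There are holomorphic functions $J_1,J_2\ll1$ on this disc
  such that for fixed $u\neq0$ with $-\frac\pi4<\arg u<\frac{3\pi}4$
  \begin{equation}\label{eq:node}
    \begin{split}
      2\varphi_2&=e^{i\theta_k}u^\nu(J_2+uJ_1)+o(1),\\
      2\mu\varphi_{-2}&=e^{-i\theta_k}u^{-\nu-1}(J_2-uJ_1)+o(1),
    \end{split}
  \end{equation}
  where $\theta_k=\frac52k\alpha-\frac\lambda2\log k$.
\end{lemma}
\begin{proof}
  The reflections in the two sides of $\T$ through $i$ preserve the disc and
  the set $\{\infty,0,\pm1\}$. So the first claim follows from \eqref{eq:norm}
  and the maximum principle.

  Subtract from \eqref{eq:quintic} a quintic which has the same values at these
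  four cusps and depends on those values in a fixed linear way. After division
  by $\Lambda^k$ the result has the form $cd(d^2-c^2)(h_1c+h_2d)$ with $h_1,h_2$
  holomorphic. Let $V_0,V_1,V_{-1},V_2$ be its values at
  $X=2,-2,\frac12,-\frac12$. They differ from $F_X/\Lambda^k$ by
  $\BigOh(e^{-k\rho^2})$. Explicitly,
  \begin{align*}
    V_0&=-6(h_1-2h_2),&V_1&=6(h_1+2h_2),\\
    V_{-1}&=6(2h_1-h_2),&V_2&=-6(2h_1+h_2).
  \end{align*}
  Hence the $V_m$ satisfy the same relations \eqref{eq:Wrel} as the $W_m$. By
  \eqref{eq:norm} and the two reflections, on the circle $|u|=\rho$ we have
  $V_m\ll e^{\pm k|\Re u^2|/4}$, with the upper sign everywhere and the lower
  sign in $\Sigma_m$.

  Evaluate the $W_m$ at $v=\sqrt k\,u$ and put
  \begin{equation*}
    J_1=k^{1/4}(V_0W_1-V_1W_0),\qquad J_2=2k^{-1/4}(V_0W_1'-V_1W_0').
  \end{equation*}
  By \eqref{eq:Wrel}, replacing the indices $0,1$ by any two distinct indices
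  changes these determinants only by non-zero constant factors. In $\Sigma_m$
  we use a pair containing $m$. Then \eqref{eq:Wbound} shows that $J_1,J_2\ll1$
  on the circle, and hence in the disc.

  Solving for $V_0$ and $V_1$ gives
  \begin{equation*}
    V_m\ll k^{-1/4}|W_m'|+k^{1/4}|W_m|\qquad(m=0,1).
  \end{equation*}
  With \eqref{eq:Wbound} and \eqref{eq:u} this proves the second claim for
  $X=\pm2$, and \eqref{eq:interp} gives it for $X=3,\frac12$. Finally,
  \eqref{eq:Wasy} yields
  \begin{align*}
    J_1&=e^{-i\theta_k}u^{-\nu-1}\varphi_2
    -\mu e^{i\theta_k}u^\nu\varphi_{-2}+o(1),\\
    J_2&=e^{-i\theta_k}u^{-\nu}\varphi_2
    +\mu e^{i\theta_k}u^{\nu+1}\varphi_{-2}+o(1),
  \end{align*}
  which is \eqref{eq:node}.
\end{proof}

\subsection{The cusp $0$}
Put $\xi=kx$, with $\log\xi=\log k+2\pi iz/5$, and
\begin{equation*}
  \kappa(z)=k^2e^{5\xi}K(\xi).
\end{equation*}
On the imaginary axis $\kappa$ is positive. It is of order $x^{-2}$ for
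$\xi\geq1$, and of order $k^2(1+|\log\xi|)^4$ for $\xi\leq1$. Therefore
\begin{equation}\label{eq:kappa}
  y^4\ll\kappa(iy)\ll k^2y^4\qquad(y\geq1).
\end{equation}
We consider the two regions
\begin{equation}\label{eq:regions}
  \{y\geq y_0+1,\ |\Re z|\leq\tfrac52\},\qquad
  \{y\geq\tfrac12k^{1/5},\ |\Re z|\leq y\}.
\end{equation}
In both of them $\kappa(z)\ll\kappa(iy)$. In the second one $\kappa(z)$ is
asymptotic to a constant multiple of $k^2z^4$. For fixed $z$ in the first one
$\kappa(z)\to x^{-2}$.

\begin{lemma}\label{lem:cusp}
  There are holomorphic functions $b_k(x)\ll1$ on
  $|x|\leq e^{-2\pi(y_0+1)/5}$ such that, uniformly in the regions
  \eqref{eq:regions},
  \begin{equation*}
    \chi(z)=\kappa(z)b_k(x)+o(\kappa(iy)).
  \end{equation*}
\end{lemma}
\begin{proof}
  Let $\tilde\chi=(F_0-z^5f)/G_0^k$. For $y\geq y_0$ it differs from $\chi$ by
  $\BigOh(|z|^5e^{-ky})$, so it suffices to treat $\tilde\chi$. Let
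  $\mathcal P$ be the space of polynomials of degree at most $4$ in $z$ whose
  coefficients are holomorphic for $|q|<1$. By \eqref{eq:quintic} the function
  $U=\tilde\chi H(z/5)^k$ lies in $\mathcal P$. Put
  \begin{equation*}
    r_0=e^{-2\pi y_0/5},\qquad r_1=k^{-3/4},\qquad r_2=k^{-2/3}.
  \end{equation*}
  For $|x|\leq r_2$ we have $H(z/5)^k=e^{-5\xi}(1+o(1))$.

  \emph{Step 1.} Let $U_1\in\mathcal P$ satisfy $|\xi^2e^{5\xi}U_1|\leq1$ for
  $|x|=r_2$, $|\Re z|\leq\frac52$. We claim that
  \begin{equation}\label{eq:inner}
    U_1=\sum_{m=0}^4c_m(q)K_m(\xi),\qquad
    c_m\ll k^{-m/3}\quad\text{for }|x|\leq r_2.
  \end{equation}
  The functions $K_0,\ldots,K_4$ lie in $\mathcal P$. The determinant of their
  values at $z-2,\ldots,z+2$ is a constant multiple of the determinant of their
  coefficients. It is also a Wronskian of the equation $K_5=(-5\xi)^5K$, hence
  constant, and it is non-zero by \eqref{eq:Kasy}. So the representation
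  exists, with $c_m$ holomorphic in $q$.

  For $|x|=r_2$ and $|\Re z|\leq\frac12$ evaluate
  $\xi^2e^{5\xi}U_1$ at $z-2,\ldots,z+2$. By \eqref{eq:Kasy} this gives a linear
  system for the numbers $c_m(-5\xi)^m$, whose matrix tends to the Vandermonde
  matrix of the fifth roots of unity. This proves the bound for $|x|=r_2$, and
  the maximum principle gives \eqref{eq:inner}.

  \emph{Step 2.} Let $M$ be the maximum of $|x^2\tilde\chi|$ for
  $r_1\leq|x|\leq r_0$ and $|\Re z|\leq\frac52$. The fifth difference of $U$
  vanishes. By Lemma~\ref{lem:order} this implies $x^2\tilde\chi\ll M$ for
  $|\Re z|\leq3$. By \eqref{eq:GX} it also implies, for an absolute constant
  $c'>0$,
  \begin{equation}\label{eq:almostper}
    x^2\left(\tilde\chi(z)-\tilde\chi(z-5)\right)\ll Me^{-c'k|x|}\qquad
    (\tfrac94\leq\Re z\leq\tfrac{11}4).
  \end{equation}
  With $x'=e^{2\pi iz'/5}$ define
  \begin{equation*}
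    b_k(x)=\frac1{2\pi i}\int_{z'=-5/2+iy_0}^{5/2+iy_0}
    \frac{x'^2\tilde\chi(z')}{x'-x}\,dx'.
  \end{equation*}
  It is bounded as claimed, by \eqref{eq:norm}.

  Let $y\geq y_0+1$, $|x|\geq r_2$ and $0\leq\Re z\leq\frac52$. Integrate the
  same differential over the boundary of the rectangle
  $-\frac94\leq\Re z'\leq\frac{11}4$, $r_1\leq|x'|\leq r_0$. The top side
  contributes $\BigOh(Mr_1/r_2)$. By \eqref{eq:almostper} the vertical sides
  cancel up to $o(M)$, and the bottom side gives $b_k(x)+o(M)$. For $\Re z<0$
  use the mirrored rectangle. Thus
  \begin{equation}\label{eq:outer}
    x^2\tilde\chi=b_k(x)+o(M)\qquad
    (y\geq y_0+1,\ |x|\geq r_2,\ |\Re z|\leq\tfrac52).
  \end{equation}

  \emph{Step 3.} By Step~1 and \eqref{eq:Kasy}, the values of $x^2\tilde\chi$
  for $r_1\leq|x|\leq r_2$ are bounded by a constant times their maximum on
  $|x|=r_2$. With \eqref{eq:outer} and \eqref{eq:norm} this gives
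  $M\leq\BigOh(1)+o(M)$, so $M\ll1$. Now \eqref{eq:outer} proves the lemma for
  $|x|\geq r_2$. It also shows that
  \begin{equation*}
    \xi^2e^{5\xi}\left(k^{-2}U-b_k(0)K\right)=o(1)\qquad
    (|x|=r_2,\ |\Re z|\leq\tfrac52).
  \end{equation*}
  Step~1 applied to $k^{-2}U-b_k(0)K$ proves the lemma for $|x|\leq r_2$.
\end{proof}

\subsection{The limit function}
By \eqref{eq:interp}, \eqref{eq:norm} and Lemmas~\ref{lem:node}
and~\ref{lem:cusp}, the functions $\varphi$ are locally bounded on $\Omega$.
Every sequence of weights tending to infinity therefore has a subsequence along
which $k$ has constant parity, $\varphi\to A$ on $\Omega$, $b_k\to b$, the
functions $J_1$ and $J_2$ converge, and $\theta_k\to\theta$ and
$\vartheta_w\to\vartheta$ modulo $2\pi$. We fix such a subsequence and write
$\varphi_X^\circ(z)=(cz+d)^3A(\gamma_Xz)$.

\begin{prop}\label{prop:limit}
  Let $l=1$ if $w\equiv2\pmod4$, and $l=0$ if $w\equiv0\pmod4$. On the imaginary
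  axis we have, with principal values of the powers,
  \begin{equation}\label{eq:A}
    A=H^{-3/2}P(s)\left|(s-s_*)^{(\nu+l)/2}\right|^2.
  \end{equation}
  If $l=1$, then $P$ is a non-zero real constant. If $l=0$, then $P$ is a
  non-zero real multiple of
  \begin{equation}\label{eq:P}
    5^{3/2}\sin\vartheta+s\sin(\vartheta-\delta).
  \end{equation}
  The number $ib(0)$ is a positive multiple of the coefficient of $s^{1-l}$ in
  $P$.
\end{prop}
\begin{proof}
  If $A$ vanished identically, then ($\Omega$1), \eqref{eq:interp} and
  Lemma~\ref{lem:order} would contradict \eqref{eq:norm}. So $B=AH^{3/2}$ is a
  non-zero holomorphic function on $\Omega$. By \eqref{eq:interp} and
  Lemma~\ref{lem:order}, the three functions $\varphi_X^\circ$ with $X$ outer
  are constant multiples of each other on $L$. The same then holds for the
  three functions $B(\gamma_Xz)$. By ($\Omega$2), $d\log B/ds$ is a
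  single-valued meromorphic function on $\C\setminus\{s_*,\overline{s_*}\}$.

  By \eqref{eq:node}, on $|\arg u|<\frac{3\pi}4$ the function $\varphi_2^\circ$
  is $u^{\nu+l}$ times a holomorphic function which does not vanish at $0$.
  Here $l\geq0$ is an integer, which will turn out to be the one in the
  statement. Since $s_2-s_*$ has a double zero at $u=0$, the function
  $d\log B/ds$ has a simple pole with residue $(\nu+l)/2$ at $s_*$. By symmetry
  it has the conjugate residue at $\overline{s_*}$. From
  $H(-1/z)=\sqrt5(z/i)^2H(z/5)/S(z)$ we get
  \begin{equation}\label{eq:chi0}
    \varphi_0^\circ(z)=-i\,5^{-3/4}\left(\frac{S(z)}{H(z/5)}\right)^{3/2}
    B(-1/z).
  \end{equation}
  By Lemma~\ref{lem:cusp} this equals $x^{-2}b(x)$ for large $y$. So near
  $s=\infty$ the function $B$ is $s^{1/2}$ times a holomorphic function. It
  follows that $d\log B/ds$ is rational and
  \begin{equation}\label{eq:B}
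    B=P(s)(s-s_*)^{(\nu+l)/2}(s-\overline{s_*})^{(\bar\nu+l)/2},
  \end{equation}
  where $P$ is a real polynomial with $\deg P+l-\frac12\leq\frac12$. In
  particular $l\in\{0,1\}$. The claim about $b(0)$ follows from \eqref{eq:chi0}
  and \eqref{eq:B}.

  To find $l$, take $z$ in the interior of $\Sigma_1$. We have
  $F_2(-1/z)=-z^{w-5}F_{-1/2}(z)$ and $4V_2=3V_0-5V_1$, and the term $V_1$ is
  exponentially small there. Dividing by $G_2(-1/z)^k=(-z^2)^kG_2(z)^k$ we
  obtain
  \begin{equation*}
    \varphi_2^\circ(-1/z)=(-1)^{k+1}\tfrac34z^{-3}\varphi_2^\circ(z).
  \end{equation*}
  The point $-1/z$ has the coordinate $e^{-\pi i}u$, and
  $e^{-\pi i(\nu+l)}=(-1)^l\frac34i$. Letting $z\to i$ gives
  $l\equiv k+1\pmod2$, as stated.

  It remains to find $P$ for $l=0$. Let $z\to i$ along the left side of $\T$,
  where $\varphi_{-2}^\circ=-\overline{\varphi_2^\circ}$. By \eqref{eq:node} we
  have $\varphi_2^\circ/\varphi_{-2}^\circ\sim\mu e^{2i\theta}u^{-2i\lambda}$.
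  Modulo $\pi$ this gives
  \begin{equation}\label{eq:phase1}
    \arg\varphi_2^\circ\equiv\theta+\frac\pi4
    +\frac12\arg\Gamma\left(\tfrac12+i\lambda\right)-\lambda\log|u|+o(1).
  \end{equation}
  On the other hand, \eqref{eq:chi0}, \eqref{eq:B} and \eqref{eq:args} give,
  with $S=S(z-2)$,
  \begin{equation}\label{eq:phase2}
    \begin{split}
      \arg\varphi_2^\circ&\equiv-\frac\pi2+\frac32\left(\pi-\frac\alpha2\right)
      -\frac{3\pi-5\alpha}4+\arg P(s_*)-\frac\lambda2\log\frac{|S-s_*|}4+o(1)\\
      &=\frac\pi4+\frac\alpha2+\arg P(s_*)
      -\frac\lambda2\log\frac{|S-s_*|}4+o(1).
    \end{split}
  \end{equation}
  On this side $G_{-2}=\overline{G_2}$. By \eqref{eq:u}, \eqref{eq:G6} and
  \eqref{eq:args},
  \begin{equation*}
    \frac{u^2}2=-\frac{5i}3(\arg S-\arg s_*)
    \sim-\frac{5i}3\,\frac{|S-s_*|}{5^{3/2}}\cos2\alpha
    =i\,\frac{|S-s_*|}{5^{3/2}}.
  \end{equation*}
  We compare \eqref{eq:phase1} with \eqref{eq:phase2} and use
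  $\frac{5k-1}2=\frac{5w}4-3$. This yields
  \begin{equation*}
    \arg P(s_*)\equiv\theta-\frac\alpha2+\frac\lambda2\log\frac{5^{3/2}}8
    +\frac12\arg\Gamma\left(\tfrac12+i\lambda\right)
    \equiv\vartheta-\delta\pmod\pi.
  \end{equation*}
  This condition determines $P$ up to a real factor. At
  $s_*=-5^{3/2}e^{-i\delta}$ the polynomial \eqref{eq:P} has the value
  $2e^{i(\vartheta-\delta)}$, which proves the claim.
\end{proof}

\subsection{The Fourier coefficients}
\begin{lemma}\label{lem:global}
  With $t=\Im\tau$ we have
  \begin{align*}
    f(\tau)&\ll k^2(1+t^{-1})|G(\tau)|^k&&\text{for }\tau\in\Omega,\\
    f(\tau)&\ll k^3t^{-1}\Gh(\tau)^k&&\text{for all }\tau.
  \end{align*}
\end{lemma}
\begin{proof}
  Write $\tau=\gamma_Xz$ with $z\in\overline L$, so that $|cz+d|^2=y/t$. By
  Lemmas~\ref{lem:node} and~\ref{lem:cusp} and \eqref{eq:kappa} we have
  $\varphi_X\ll k^2y^4$ on $\overline L$ for all inner and outer $X$, and
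  $\varphi_\infty\ll1$. Since $|cz+d|\geq y$ for $c\neq0$, this gives the first
  bound.

  The $\Phi_m$ are linear combinations of $F_{-2},\ldots,F_3$ with coefficients
  $\BigOh(y^5)$. Hence $\Phi_m\ll k^3\Gh^k$ on the part of $\overline L$ where
  $|x|\geq1/k$. For $|x|\leq1/k$ we have $\Gh^k\asymp5^{-5k/2}$, and the bound
  persists by the maximum principle. Moreover
  $\Phi_5=\varphi G^k\ll\Gh^k/y$. Since $c\leq|cz+d|/y$, formula
  \eqref{eq:quintic} gives $F_X\ll|cz+d|^5k^3\Gh^k/y$ for every $X$. This is
  the second bound.
\end{proof}

Let $c_k(n)$ be the coefficient of $q^n$ in $G^k$. It is positive for
$n\geq k$. As $G$ has positive coefficients, $(DG/G)(it)$ decreases from
$\infty$ to $1$. For $n>k$ we can therefore define $t>0$ by $k(DG/G)(it)=n$.

\begin{prop}\label{prop:coeff}
  Let $n>k$ vary with $k$ in such a way that $t\to t_0\in[0,\infty]$. Then
  \begin{equation*}
    \frac{a(n)}{c_k(n)}=
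    \begin{cases}
      A(it_0)+o(1)&\text{if }t_0>0,\\
      t^3\kappa(i/t)\left(ib(0)+o(1)\right)&\text{if }t_0=0.
    \end{cases}
  \end{equation*}
\end{prop}
\begin{proof}
  Put $\tau=\sigma+it$ and
  $\Psi(\sigma)=(G(\tau)/G(it))^ke^{-2\pi in\sigma}$. Then
  \begin{equation*}
    \frac{a(n)}{c_k(n)}=\int_{-1/2}^{1/2}\varphi(\tau)\Psi(\sigma)\,d\sigma
    \Bigm/\int_{-1/2}^{1/2}\Psi(\sigma)\,d\sigma,
  \end{equation*}
  and $\Psi'(0)=0$ by the choice of $t$.

  \emph{The case $t_0=\infty$.} Put $m=n-k\geq1$. From
  $\log(G/q)=q+\BigOh(q^2)$ we get
  \begin{equation*}
    \Psi(\sigma)=\exp\left(m(e^{2\pi i\sigma}-1-2\pi i\sigma)
      +o(m\sigma^2)\right).
  \end{equation*}
  Thus $\int\Psi\sim e^{-m}m^m/m!\asymp m^{-1/2}$ and $\int|\Psi|\ll m^{-1/2}$.
  Since $\varphi(\tau)\to A(i\infty)$ uniformly, the claim follows.

  \emph{The case $0<t_0<\infty$.} For $|\sigma|\leq k^{-2/5}$ we have
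  $\varphi(\tau)\to A(it_0)$ and $\Psi=e^{-k\beta\sigma^2}(1+o(1))$, where
  $\beta=\beta(t)$ has a positive limit. On the rest of the interval $\Psi$ and
  $\varphi\Psi$ are $\BigOh(k^3e^{-c'k^{1/5}})$ for some $c'>0$. This follows
  from the positivity of the coefficients of $G$ and from
  Lemmas~\ref{lem:minor} and~\ref{lem:global}.

  \emph{The case $t_0=0$.} Put $\sigma=th$ and $z=-1/\tau=(i-h)/(t(1+h^2))$.
  Then
  \begin{equation*}
    \frac{G(\tau)}{G(it)}=(1-ih)^{-2}\frac{H(z/5)}{H(\frac i{5t})}.
  \end{equation*}
  For $|h|\leq1$ the function $\log H(z/5)$ and its first three derivatives in
  $h$ are $\BigOh(e^{-1/(2t)})$. We split the integral into three ranges.

  For $|h|\leq k^{-2/5}$ we have $\Psi=e^{-k\beta h^2}(1+o(1))$ with real
  $\beta\to1$. If $1/t\leq k^{1/5}$, then $z-i/t\to0$. Otherwise $z$ lies in
  the second region of \eqref{eq:regions}. In both cases
  $\kappa(z)\sim\kappa(i/t)$, and Lemma~\ref{lem:cusp} gives
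  \begin{equation*}
    \varphi(\tau)=z^{-3}\chi(z)=t^3\kappa(i/t)\left(ib(0)+o(1)\right).
  \end{equation*}
  The integral of $\Psi$ over this range is of order $t/\sqrt k$, and
  $t^3\kappa(i/t)\gg1/t$ by \eqref{eq:kappa}. So it suffices to show that the
  integral of $(|\varphi|+1/t)|\Psi|$ over the other two ranges is
  $o(k^{-1/2})$.

  Let $k^{-2/5}\leq|h|\leq1$. Then $|G(\tau)|\leq G(it)e^{-h^2/2}$. If
  $|h|\leq t$, then $|\Re z|\leq1$ and $\tau\in\Omega$. If $|h|\geq t$, then
  \begin{equation*}
    \frac{\Gh(\tau)}{G(it)}=\frac{1+\BigOh(e^{-1/(2t)})}{1+h^2}\leq e^{-h^2/2}.
  \end{equation*}
  By Lemma~\ref{lem:global} this range contributes
  $\BigOh(k^3e^{-k^{1/5}/2})$.

  Finally let $t\leq|\sigma|\leq\frac12$, and let $y_\tau$ be the largest
  imaginary part in the orbit of $\tau$. Then $y_\tau\leq\frac1{2t}$. On
  $\overline L$ the function $\Gh$ is bounded and tends to $5^{-5/2}$ at
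  $i\infty$, while $G(it)\sim5^{-5/2}t^{-2}$. Hence $\Gh(\tau)/G(it)$ is at
  most $\frac23$ for large $k$, and it is $\BigOh(ty_\tau)$. Also
  \begin{equation*}
    \int_{-1/2}^{1/2}y_\tau^2\,d\sigma\leq t^2+
    \sum_{c\geq1}\sum_{d\in\Z}\int_{-1/2}^{1/2}\frac{t^2\,d\sigma}{|c\tau+d|^4}
    \ll\frac1t.
  \end{equation*}
  By Lemma~\ref{lem:global} this range contributes $\BigOh(k^3(2/3)^k)$.
\end{proof}

We can now prove Theorem~\ref{thm2}. If it were false for some $\varepsilon$,
there would be a sequence of counterexamples with $w\to\infty$, all belonging
to the same one of the cases (a), (b), (c). We pass to a subsequence as above.
In each case Proposition~\ref{prop:limit} gives $P(0)\neq0$, and so
$a(k)\to A(i\infty)\neq0$. Thus the order of $f$ is eventually $k$. Then
$a(k)>0$, and hence $P(0)>0$. The counterexamples must therefore be
coefficients $a(n)$ with $n>k$, and we may assume that $t\to t_0\in[0,\infty]$.

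In cases (a) and (b) the polynomial $P$ has degree $1-l$ and positive
coefficients. So $A(it_0)>0$ for $0<t_0\leq\infty$, and $ib(0)>0$. By
Proposition~\ref{prop:coeff} we eventually have $a(n)>0$, a contradiction.

In case (c) the counterexamples can be chosen with $n/w\to\infty$, so that
$t_0=0$. The coefficient of $s$ in $P$ is negative, and hence $ib(0)<0$. By
Proposition~\ref{prop:coeff} we eventually have $a(n)<0$, again a
contradiction.\qed

\section{A numerical example}
The following computation is not used in the proofs. Let
$\partial_v=D-\frac v{12}E_2$. The operator $\partial_{w-5}$ maps $\QM_w^5$ to
$\QM_{w+2}^5$, see \cite{KK}. The two forms
\begin{equation*}
  \partial_{w-3}\partial_{w-5}g_w^{(5)}-\frac{(5w-7)(5w-9)}{144}E_4g_w^{(5)}
  \qquad\text{and}\qquad\partial_{w-3}g_{w+2}^{(5)}
\end{equation*}
lie in $\QM_{w+4}^5$ and have order at least $w/2$. Eliminating the term
$q^{w/2}$ repeatedly gives
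\begin{align*}
  g_{10}^{(5)}&=q^4+\tfrac{144}{11}q^5+\cdots,&
  g_{12}^{(5)}&=g_{12}^{(4)}=q^5+\tfrac{335}{27}q^6+\cdots,\\
  g_{14}^{(5)}&=q^6+\tfrac{168}{11}q^7+\cdots,&
  g_{16}^{(5)}&=q^7-\tfrac{4809}{16}q^8+\cdots.
\end{align*}
The same steps give $e(g_{16}^{(5)})=1/4151347200$. By Lemma~\ref{lem:e}, the
$n$-th coefficient of $g_{16}^{(5)}$ is asymptotic to
$-n\sigma_{13}(n)/201801600$. So eventually negative coefficients occur already
in weight $16$.

\end{document}
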